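\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\journal{arXiv.org}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newdefinition{rmk}{Remark}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}

\title{Bounded perturbations and infinitesimal operators with non-basis family of eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of G.M.~Sklyar and V.~Marchenko on generators of $C_0$-groups whose eigenvectors are complete and minimal but do not form a basis. One application of the discrete Hardy inequality shows that each of their operators is similar to a bounded perturbation of a diagonal operator on $\ell_p$. The argument covers differences of every order, in Hilbert and Banach spaces at once. The polynomial bound for the group and the description of the spectrum are also recovered.
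\end{abstract}

\end{frontmatter}

\section{Introduction}
The discrete Hardy inequality says that taking arithmetic means is a bounded operation on $\ell_p$. More precisely~\cite[Theorem~326]{Hardy}, if $1<p<\infty$, $q=p/(p-1)$ and $a\in\ell_p$, then
\begin{equation}\label{Hardy}
\sum_{n=1}^{\infty}\left(\frac{1}{n}\sum_{l=1}^{n}|a_l|\right)^p\leq q^p\sum_{n=1}^{\infty}|a_n|^p.
\end{equation}
G.M.~Sklyar and V.~Marchenko~\cite{SM1} applied it to a problem in the spectral theory of $C_0$-groups. Their starting point was the following result of G.Q.~Xu and S.P.~Yung and of H.~Zwart. Here and below $H$ is a separable Hilbert space, and all spaces are complex.

\begin{thm}[\cite{Xu,Zwart}]\label{XYZ}
Suppose that the eigenvalues $\{\lambda_n\}_{n=1}^{\infty}$ of the generator of a $C_0$-group on $H$, listed with multiplicity, satisfy
\begin{equation}\label{gap}
\inf_{n\neq m}|\lambda_n-\lambda_m|>0.
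\end{equation}
If the normalized eigenvectors are complete in $H$, then they are a Riesz basis.
\end{thm}

It was shown in~\cite{SM1} that without~(\ref{gap}) the eigenvectors need not even be a Schauder basis. The examples are operators of multiplication by slowly growing imaginary sequences, such as $i\ln n$, on spaces of sequences whose $k$-th differences lie in $\ell_p$. The main theorem of~\cite{SM1} states that these operators generate $C_0$-groups. Their resolvents and the growth of the groups were studied later in~\cite{SM2,SMP,SPW}.

The only proof of the main theorem known to us is the original one, in which the group is built by hand. Higher differences of exponentials are estimated by an induction over a family of auxiliary sequences, and~(\ref{Hardy}) is applied up to $k$ times in succession. Boundedness, strong continuity and the two inclusions for the domain of the generator are then checked separately.

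The aim of this paper is to prove the same theorem (Theorem~\ref{main}) without these steps. We estimate the operator instead of the group. After conjugation by the $k$-th difference it becomes the sum of a diagonal operator and a remainder which is dominated, coordinate by coordinate, by arithmetic means. The remainder is bounded by~(\ref{Hardy}), and the theorem follows, including the description of the domain. The longer proof in~\cite{SM1} also yields a polynomial bound for the group, so we add a short derivation of this bound (Proposition~\ref{growth}). It is not needed for the theorem.

The spaces, the operators and the combination of the Leibniz formula with~(\ref{Hardy}) are due to Sklyar and Marchenko. Moreover, an $\ell_2$ estimate of the terms of our remainder occurs as an auxiliary step near the end of their proof~\cite[Section~3.2]{SM1}. Our contribution is the observation that this one estimate replaces the rest of the argument, together with a shorter way to obtain it. Relations of the form $SGS^{-1}=G+B$ with bounded $B$ are a classical device in evolution equations, see T.~Kato~\cite{Kato}. No result of~\cite{SM1,SM2,SMP,SPW} is used in our proofs.

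\section{Auxiliary facts and constructions}
\subsection{Finite differences}
All sequences are indexed by $n\in\mathbb{N}$ and extended by zero to $n\leq0$. Products of sequences are taken coordinatewise. We put $\Delta c_n=c_n-c_{n-1}$. The operator $\Delta$ is a bijection of the space of all sequences, with inverse $(\Delta^{-1}a)_n=a_1+\dots+a_n$. Iterating the identity $\Delta(fc)_n=f(n)\Delta c_n+\Delta f(n)\,c_{n-1}$ gives the Leibniz formula
\begin{equation}\label{Leibniz}
\Delta^m(fc)_n=f(n)\Delta^m c_n+\sum_{j=1}^{m}\binom{m}{j}\Delta^j f(n)\,\Delta^{m-j}c_{n-j}.
\end{equation}

Fix $k\in\mathbb{N}$. Given a sequence $c$, write $s_n=\sum_{l=1}^{n}|\Delta^k c_l|$. Then
\begin{equation}\label{sums}
|\Delta^{k-j}c_l|\leq n^{j-1}s_n,\qquad 1\leq j\leq k,\quad l\leq n.
\end{equation}
Indeed, $\Delta^{k-1}c_l$ is a partial sum of $\Delta^k c$, which settles $j=1$. Each passage from $j$ to $j+1$ is a summation of at most $n$ terms.

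\subsection{Spaces $H_k(\{e_n\})$ and $\ell_{p,k}(\{e_n\})$}
Let $1<p<\infty$, and let $E$ be a Banach space with a basis $\{e_n\}_{n=1}^{\infty}$ equivalent to the canonical basis of $\ell_p$. Consider the space of formal series
$$
E_k=\left\{x=(\mathfrak{f})\sum_{n=1}^{\infty}c_ne_n:\ \Delta^k c\in\ell_p\right\},\qquad
\|x\|_k=\left\|\sum_{n=1}^{\infty}(\Delta^k c_n)e_n\right\|_E.
$$
For a Riesz basis of $E=H$ and $p=2$ this is the space $H_k(\{e_n\})$ of~\cite{SM1}. For a symmetric basis of $E=\ell_p$ it is the space $\ell_{p,k}(\{e_n\})$. The latter case fits our setting because every symmetric basis of $\ell_p$ is equivalent to the canonical one~\cite[Chapter~3]{LT}.

Since $\Delta^k$ is a bijection, the map $x\mapsto\sum(\Delta^k c_n)e_n$ is an isometry of $E_k$ onto $E$. Thus $E_k$ is a separable Banach space, and a Hilbert space if $E=H$. Our statements about $E_k$ are invariant under equivalent renorming. In the proofs we therefore identify $x$ with $c$ and use the equivalent norm $\|\Delta^k c\|_{\ell_p}$. By~(\ref{sums}) with $j=k$, the coordinate functionals $\chi_n(c)=c_n$ are continuous on $E_k$.

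The next properties were noted in~\cite[Section~2]{SM1}, where the constant sequence is also used to exclude the basis property.

\begin{prop}\label{system}
The sequence $\{e_n\}_{n=1}^{\infty}$ is complete and minimal in $E_k$, but not uniformly minimal. In particular, it is not a Schauder basis of $E_k$.
\end{prop}
\begin{pf}
If $b\in\ell_q$ annihilates all the vectors $\Delta^k e_n$, then $(\Delta^{\ast})^k b=0$, where $(\Delta^{\ast}b)_n=b_n-b_{n+1}$. The operator $\Delta^{\ast}$ is injective on $\ell_q$, since $\ell_q$ contains no nonzero constant sequence. Hence $b=0$, which proves completeness. Minimality follows from $\chi_n(e_m)=\delta_{nm}$.

The vectors $e_n$ have equal norms, so uniform minimality would mean that $\sup_n\|\chi_n\|<\infty$. The relation $\chi_n(c)\to0$ would then extend by density from finitely supported sequences to all $c\in E_k$. But it fails for $(1,1,\dots)\in E_k$.
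\hfill$\Box$
\end{pf}

In particular, $E_k$ is the completion of $E$ in the norm $\|\cdot\|_k$, which is how the spaces are first introduced in~\cite{SM1}.

\subsection{Diagonal operators and bounded perturbations}
For a real sequence $f$ define the operator $F$ on $\ell_p$ by
$$
Fa=fa,\qquad D(F)=\{a\in\ell_p:\ fa\in\ell_p\}.
$$
Then $iF$ generates the $C_0$-group of isometries $a\mapsto e^{itf}a$. Indeed, strong continuity, and differentiability of the orbits for $a\in D(F)$, follow by dominated convergence from $|e^{i\theta}-1|\leq\min\{2,|\theta|\}$. Conversely, a derivative at $t=0$ in $\ell_p$ must equal the coordinatewise derivative $ifa$.

We also use the classical bounded perturbation theorem.

\begin{thm}[\cite{Phillips,EN}]\label{perturbation}
If $G$ generates a $C_0$-group on a Banach space and $B$ is a bounded operator on this space, then $G+B$ with domain $D(G)$ generates a $C_0$-group.
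\end{thm}

This is~\cite[Theorem~III.1.3]{EN} applied to $G$ and $-G$, see also~\cite[II.3.11]{EN}. Remark~\ref{direct} below shows how to do without it.

\section{Infinitesimal operators with non-basis family of eigenvectors on Hilbert and Banach spaces}
\subsection{Infinitesimal operators on $E_k$}
The idea is visible in the basic example $k=1$, $f(n)=\ln n$. In the coordinates $a=\Delta c$ we have
$$
\Delta(fc)_n=a_n\ln n+(a_1+\dots+a_{n-1})\ln\frac{n}{n-1},\qquad n\geq2.
$$
The first term is diagonal. The second one defines a bounded operator on $\ell_p$ by~(\ref{Hardy}), because $\ln\frac{n}{n-1}\leq\frac{2}{n}$. The general case is no harder.

\begin{definition}[\cite{SM1}]\label{Sk}
A real sequence $\{f(n)\}_{n=1}^{\infty}$ belongs to the class $\mathcal{S}_k$ if $f(n)\to+\infty$ and there is $K>0$ such that
\begin{equation}\label{symbol}
|\Delta^j f(n)|\leq Kn^{-j},\qquad 1\leq j\leq k,\quad n\in\mathbb{N}.
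\end{equation}
\end{definition}

The following statement contains both the main theorem of~\cite[Section~3.2]{SM1}, where $E_k=H_k(\{e_n\})$, and its Banach space version~\cite[Section~4]{SM1}, where $E_k=\ell_{p,k}(\{e_n\})$.

\begin{thm}\label{main}
Let $k\in\mathbb{N}$, $1<p<\infty$ and $f\in\mathcal{S}_k$. Then the operator
$$
A_k\,(\mathfrak{f})\sum_{n=1}^{\infty}c_ne_n=(\mathfrak{f})\sum_{n=1}^{\infty}if(n)c_ne_n,
$$
with domain
$$
D(A_k)=\left\{(\mathfrak{f})\sum_{n=1}^{\infty}c_ne_n\in E_k:\ \Delta^k(fc)\in\ell_p\right\},
$$
generates a $C_0$-group on $E_k$, and
\begin{equation}\label{group}
e^{A_kt}\,(\mathfrak{f})\sum_{n=1}^{\infty}c_ne_n=(\mathfrak{f})\sum_{n=1}^{\infty}e^{itf(n)}c_ne_n,\qquad t\in\mathbb{R}.
\end{equation}
\end{thm}
\begin{pf}
For $a\in\ell_p$ put $c=\Delta^{-k}a$ and define the sequence $Ba$ by
\begin{equation}\label{B}
\Delta^k(fc)=fa+Ba.
\end{equation}
By~(\ref{Leibniz}), (\ref{symbol}) and~(\ref{sums}),
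$$
|(Ba)_n|\leq\sum_{j=1}^{k}\binom{k}{j}\,Kn^{-j}\cdot n^{j-1}s_n\leq\frac{2^kK}{n}\sum_{l=1}^{n}|a_l|.
$$
Hence $B$ is a bounded linear operator on $\ell_p$, by the Hardy inequality~(\ref{Hardy}). Now~(\ref{B}) shows that $c\in D(A_k)$ if and only if $a\in D(F)$, and that
\begin{equation}\label{similarity}
\Delta^kA_k\Delta^{-k}=iF+iB.
\end{equation}
The right-hand side generates a $C_0$-group on $\ell_p$ by Theorem~\ref{perturbation}. Since $\Delta^k$ is an isomorphism of $E_k$ onto $\ell_p$, the operator $A_k$ generates a $C_0$-group on $E_k$.

If $c\in D(A_k)$, then $y(t)=\chi_n(e^{A_kt}c)$ satisfies $y'=if(n)y$ and $y(0)=c_n$. Thus $\chi_n(e^{A_kt}c)=e^{itf(n)}\chi_n(c)$. By density this holds for all $c\in E_k$, which is~(\ref{group}).
\hfill$\Box$
\end{pf}

We have $A_ke_n=if(n)e_n$, so by Proposition~\ref{system} the generator $A_k$ has a complete minimal non-basis family of eigenvectors. The sequence of its eigenvalues cannot be split into finitely many subsequences satisfying~(\ref{gap}). For if there were $N$ such subsequences, two of any $N+1$ consecutive eigenvalues would belong to the same one, and this is incompatible with $\Delta f(n)\to0$.

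\subsection{Growth of the group and spectrum of the generator}
We turn to the polynomial bound of~\cite{SM1}. By~(\ref{Leibniz}), the differences of an orbit satisfy a triangular system of differential equations with imaginary diagonal. We integrate it one row at a time, as in the familiar estimate for the exponential of a triangular matrix, cf.~\cite{VanLoan}.

\begin{prop}\label{growth}
In the setting of Theorem~\ref{main} we have $\|e^{A_kt}\|\leq\mathfrak{p}_k(|t|)$ for all $t\in\mathbb{R}$, where $\mathfrak{p}_k$ is a polynomial of degree $k$ with positive coefficients.
\end{prop}
\begin{pf}
We use only~(\ref{symbol}), which also holds for $-f$, so we may assume $t\geq0$. Define polynomials $P_m$ of degree $m$ with positive coefficients by
$$
P_0=1,\qquad P_m(0)=1,\qquad P_m'=K\sum_{j=1}^{m}\binom{m}{j}P_{m-j}.
$$
Let $c\in E_k$ and $u_n(t)=e^{itf(n)}c_n$. We claim that
\begin{equation}\label{claim}
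|\Delta^m u_n(t)|\leq|\Delta^m c_n|+\bigl(P_m(t)-1\bigr)n^{k-m-1}s_n,\qquad 0\leq m\leq k,\quad n\in\mathbb{N}.
\end{equation}
For $m=0$ this is an equality. Let $1\leq m\leq k$, and assume the claim for all orders $r<m$. Together with~(\ref{sums}) it gives
$$
|\Delta^r u_l(t)|\leq P_r(t)\,n^{k-r-1}s_n,\qquad 0\leq r<m,\quad l\leq n,
$$
because $n^{k-r-1}s_n$ is nondecreasing in $n$. Since $u_n'=if(n)u_n$, it follows from~(\ref{Leibniz}) and~(\ref{symbol}) that
\begin{align*}
\left|\frac{d}{dt}\left(e^{-itf(n)}\Delta^m u_n(t)\right)\right|
&=\left|\sum_{j=1}^{m}\binom{m}{j}\Delta^jf(n)\,\Delta^{m-j}u_{n-j}(t)\right|\\
&\leq P_m'(t)\,n^{k-m-1}s_n.
\end{align*}
Integration from $0$ to $t$ proves~(\ref{claim}). For $m=k$, inequalities~(\ref{claim}) and~(\ref{Hardy}) give
$$
\|\Delta^k u(t)\|_{\ell_p}\leq\bigl(1+q(P_k(t)-1)\bigr)\|\Delta^k c\|_{\ell_p}\leq qP_k(t)\|\Delta^k c\|_{\ell_p}.
$$
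Returning to the norm $\|\cdot\|_k$ costs a constant factor.
\hfill$\Box$
\end{pf}

\begin{rmk}\label{direct}
The last proof bounds the operators $U(t)c=e^{itf}c$ without any appeal to Theorem~\ref{main}. It therefore gives a second proof of that theorem, free of perturbation theory. The group $U(t)$ is locally bounded, and it is strongly continuous on finitely supported sequences, hence on $E_k$. For $c\in D(A_k)$, a comparison of coordinates shows that
$$
U(t)c-c=\int_0^t U(\tau)A_kc\,d\tau,
$$
so the generator of $U(t)$ extends $A_k$. Conversely, if $U(t)c$ has a derivative in $E_k$ at $t=0$, then its coordinates are $if(n)c_n$, and so $c\in D(A_k)$.
\end{rmk}

The similarity~(\ref{similarity}) also yields the description of the spectrum and the resolvent obtained in~\cite[Section~3]{SM2}.

\begin{corollary}\label{spectrum}
In the setting of Theorem~\ref{main}, $\sigma(A_k)=\sigma_p(A_k)=\{if(n)\}_{n=1}^{\infty}$. For $\lambda$ outside this set, $(A_k-\lambda I)^{-1}$ multiplies the $n$-th coordinate by $(if(n)-\lambda)^{-1}$.
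\end{corollary}
\begin{pf}
Take $\mu>\|B\|$. The diagonal operator $R=(\mu I-iF)^{-1}$ has norm at most $1/\mu$, and it is compact because $f(n)\to\infty$. Hence $(\mu I-iF-iB)^{-1}=R(I-iBR)^{-1}$ is compact. By~(\ref{similarity}), $A_k$ has compact resolvent, so its spectrum consists of eigenvalues. It remains to read the equations $A_kc=\lambda c$ and $(A_k-\lambda I)c=d$ coordinatewise.
\hfill$\Box$
\end{pf}

\section{Concluding remarks}
Formula~(\ref{similarity}) explains the definition of the class $\mathcal{S}_k$. The decay $n^{-j}$ of $\Delta^jf$ compensates for the growth $n^{j-1}$ in~(\ref{sums}) and leaves the factor $1/n$ required by the Hardy inequality, whatever the values of $j$ and $k$.

The condition $f(n)\to+\infty$ plays no part in the proofs of Theorem~\ref{main} and Proposition~\ref{growth}. In the proof of Theorem~\ref{main}, the fact that $f$ is real serves only to make the diagonal part a generator. That proof therefore remains valid if $if(n)$ is replaced by any complex sequence $\lambda_n$ with bounded real parts such that $\Delta^j\lambda_n=O(n^{-j})$ for $1\leq j\leq k$.

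\begin{thebibliography}{99}

\bibitem{EN} K.-J.~Engel, R.~Nagel, One-Parameter Semigroups for Linear Evolution Equations, Graduate Texts in Mathematics 194, Springer, New York, 2000.

\bibitem{Hardy} G.H.~Hardy, J.E.~Littlewood, G.~P\'olya, Inequalities, 2nd ed., Cambridge University Press, Cambridge, 1952.

\bibitem{Kato} T.~Kato, Linear evolution equations of ``hyperbolic'' type, J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970) 241--258.

\bibitem{LT} J.~Lindenstrauss, L.~Tzafriri, Classical Banach Spaces I: Sequence Spaces, Springer, Berlin, 1977.

\bibitem{Phillips} R.S.~Phillips, Perturbation theory for semi-groups of linear operators, Trans. Amer. Math. Soc. 74 (1953) 199--221.

\bibitem{SM1} G.M.~Sklyar, V.~Marchenko, Hardy inequality and the construction of infinitesimal operators with non-basis family of eigenvectors, J. Funct. Anal. 272 (2017) 1017--1043; arXiv:1405.2731.

\bibitem{SM2} G.M.~Sklyar, V.~Marchenko, Resolvent of the generator of the $C_0$-group with non-basis family of eigenvectors and sharpness of the XYZ theorem, J. Spectr. Theory 11 (2021) 369--386; arXiv:1809.03079.

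\bibitem{SMP} G.M.~Sklyar, V.~Marchenko, P.~Polak, Sharp polynomial bounds for certain $C_0$-groups generated by operators with non-basis family of eigenvectors, J. Funct. Anal. 280 (2021) 108864.

\bibitem{SPW} G.M.~Sklyar, P.~Polak, B.~Wasilewski, On the extension of Batty's theorem on the semigroup asymptotic stability, arXiv:2112.01233.

\bibitem{VanLoan} C.~Van Loan, The sensitivity of the matrix exponential, SIAM J. Numer. Anal. 14 (1977) 971--981.

\bibitem{Xu} G.Q.~Xu, S.P.~Yung, The expansion of a semigroup and a Riesz basis criterion, J. Differential Equations 210 (2005) 1--24.

\bibitem{Zwart} H.~Zwart, Riesz basis for strongly continuous groups, J. Differential Equations 249 (2010) 2397--2408.

\end{thebibliography}

\end{document}
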